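\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Tex}{T_{\mathrm{ex}}}
\newcommand{\Tnull}{T_{\mathrm{null}}}
\newcommand{\res}{{\mathrm{res}}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{condition}{Condition}
\renewcommand{\thecondition}{\Alph{condition}}
\numberwithin{equation}{section}

\title[Minimal control time with crossing speeds]{Minimal control time for hyperbolic systems\\ with degenerate crossings of speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
One-sided boundary control of a first order linear hyperbolic system in 1D is studied with no ordering or separation of the speeds. These may touch, cross, or agree on Cantor sets of positive measure. The minimal time for exact controllability is shown to depend on the internal coupling only through its values on the plateaus of the relative travel times. Without plateaus it is given by an explicit formula, which extends a theorem of Hu and Olive. The optimal universal time for null controllability is also determined for arbitrary speeds. It can exceed the classical time of Russell.
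\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $m,p\ge1$ and $n=m+p$. This paper concerns the control system
\begin{equation}\label{eq:sys}
\p_ty+\Lambda(x)\p_xy=M(x)y\quad(0<x<1),\qquad
y_-(t,1)=u(t),\qquad y_+(t,0)=Qy_-(t,0).
\end{equation}
Here $\Lambda=\diag(\lambda_1,\dots,\lambda_n)$. The vector $y_-$ collects the $m$ components with negative speed, and $y_+$ the $p$ components with positive speed. The matrix $Q$ is constant. The system is \emph{exactly controllable} in time $T$ if every $L^2$ state can be steered to every other by some $u\in L^2(0,T)^m$. It is \emph{null controllable} in time $T$ if every state can be steered to $0$. Let $\Tex(Q,M)$ and $\Tnull(Q,M)$ be the infima of such times.

For ordered speeds, Russell \cite{Ru} proved null controllability in the sum of the two longest transit times, one for each direction, and raised the problem of finding the minimal time. Weck \cite{We} treated $M=0$. Coron and Nguyen \cite{CN1,CN2} found the optimal time for generic $Q$. Hu and Olive \cite{HO1} computed $\Tex$ for every $Q$ and showed that it does not depend on $M$. They later found the range of $\Tnull$ as $M$ varies \cite{HO2}. See \cite{HO3,HOX} for recent results on $\Tnull$, and \cite{HO4} for a survey.

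The results for $M\ne0$ rest on a separation of the speeds. In \cite{HO1}, any two speeds must be either identical or nowhere equal. An example there, in which two speeds agree on a subinterval, shows that this hypothesis cannot simply be dropped. To our knowledge, the minimal time has remained unknown for speeds that touch or cross. Our objective is to settle this case.

The method comes from Higuchi's work \cite{Hi} on degenerate avoided crossings. A solution $e^{it/h}w(x)$ of the differential equation in \eqref{eq:sys} satisfies
\[
\bigl(hD_x+\Lambda^{-1}+ih\Lambda^{-1}M\bigr)w=0,\qquad D_x=-i\,d/dx .
\]
For two components, this is the system of \cite{Hi} in its non-coupled regime. There the exact solutions are built as Neumann series in the coupling, and each term is an iterated oscillatory integral with the phases
\begin{equation}\label{eq:phase}
\varphi_{jk}=\theta_j-\theta_k,\qquad \theta_j(x)=\int_0^x\frac{dx'}{\lambda_j(x')} .
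\end{equation}
A contact of order $\kappa$ changes the transfer matrix only by $\mathcal O(h^{1/(\kappa+1)})$. We use the same series, read in the time variable, and ask only that the level sets of the phases be null. The oscillatory integrals are then small for most frequencies, but need not tend to zero. We show that this is enough.

\subsection{Assumptions and main result}
Put $J_-=\{1,\dots,m\}$ and $J_+=\{m+1,\dots,n\}$. The rows of $Q$ are indexed by $J_+$ and its columns by $J_-$. The matrices $Q$ and $M$ may be complex.

\begin{condition}\label{CA}
The functions $\lambda_j$, $1/\lambda_j$ and $M_{jk}$ belong to $L^\infty(0,1)$. Moreover $\lambda_j<0$ for $j\in J_-$ and $\lambda_j>0$ for $j\in J_+$.
\end{condition}

\begin{condition}\label{CB}
For all $j,k$ and all $c\neq\varphi_{jk}(1)$, the set $\{x;\,\varphi_{jk}(x)=c\}$ has measure zero.
\end{condition}

Condition~\ref{CB} holds if any two speeds are either identical or different almost everywhere. In particular, it holds for all real-analytic speeds. For ordered speeds it says that two speeds can agree (a.e.) on an interval only if they agree from there up to $x=1$.

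Define
\[
\tau_j=\frac1{|\lambda_j|},\qquad T_j=\int_0^1\tau_j\,dx,\qquad
T_\pm^*=\int_0^1\max_{j\in J_\pm}\tau_j\,dx .
\]
Suppose that $\rank Q=p$. For $j\in J_+$, let $\sigma_j$ be the least $\sigma$ such that the submatrix $(Q_{lk})_{T_l\ge T_j,\ T_k\le\sigma}$ has linearly independent rows. Put
\begin{equation}\label{eq:T0}
T_0(Q)=\max\Bigl\{\max_{k\in J_-}T_k,\ \max_{j\in J_+}(T_j+\sigma_j)\Bigr\}.
\end{equation}

\begin{theorem}\label{thm:1}
Assume Conditions~\ref{CA} and \ref{CB}.
\begin{enumerate}
\item[(i)] If $\rank Q=p$, then $\Tex(Q,M)=\Tnull(Q,M)=T_0(Q)$ for every $M$. If $\rank Q<p$, then $\Tex(Q,M)=\infty$.
\item[(ii)] The largest minimal time for null controllability is
\begin{equation}\label{eq:universal}
\max_{Q,M}\Tnull(Q,M)=\max_{k\in J_-}\int_0^1\tau_k\,dx+\int_0^1\max_{j\in J_+}\tau_j\,dx .
\end{equation}
\end{enumerate}
\end{theorem}

The maximum stands outside the integral for waves that leave the controlled end, and inside it for waves that return. Section~\ref{sec:2} removes Condition~\ref{CB}.

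\begin{remark}\label{rem:cantor}
Let $\mathfrak c$ be the Cantor function, and let $\varphi$ be the inverse of $s\mapsto(s+\mathfrak c(s))/2$. The choice $\tau_1=1$, $\tau_2=1+\varphi'$ gives $\varphi_{12}=\varphi$, whose level sets are points. The two speeds agree on a set of measure $1/2$, and $\int_0^1e^{i\omega\varphi}dx$ does not tend to zero along $\omega=2\pi3^q$. Theorem~\ref{thm:1} covers such speeds.
\end{remark}

\subsection{Consistency with other studies}
For ordered speeds, \eqref{eq:universal} is Russell's time $T_m+T_{m+1}$, and \eqref{eq:T0} is the time of \cite{We,HO1}, written without a canonical form of $Q$. Suppose that $m\ge p$ and no minor of $Q$ vanishes. Label the components so that $T_1\le\dots\le T_m$ and $T_{m+1}\ge\dots\ge T_n$. Then
\[
T_0(Q)=\max\{T_m,\ T_1+T_{m+1},\dots,T_p+T_{m+p}\},
\]
which is the time of \cite{CN1}. These formulae therefore survive crossings, once the components are ordered by transit time.

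Russell's bound, and the theorem of \cite{CN2} for $m<p$, do not survive. Take
\[
m=1,\quad p=2,\quad \tau_1=1,\quad\tau_2=1+x,\quad\tau_3=2-x,\quad Q=(1,1)^{\mathsf T}.
\]
Both would give the time $5/2$. Let $M_{jk}=1$ for $j,k\in J_+$, with all other entries zero. The proof in Subsection~\ref{sec:proofs} gives $\Tnull=11/4$. For crossing speeds, Russell's own argument yields the bound $T_-^*+T_+^*$. Formula \eqref{eq:universal} improves the first summand and shows that the second is optimal.

The proof in \cite{HO1} uses the compactness--uniqueness method \cite{BLR,DO}, with a compactness property of the type found in \cite{NRL}. Remark~\ref{rem:cantor} shows that the underlying decay can fail here. We replace compactness by a dimension count in the spirit of Landau \cite{La}, and by a passage to weak limits as in the theory of limit operators \cite{RRS}. Lemma~\ref{lem:route} is modelled on the example in \cite{HO1}. Situation (N) of Section~\ref{sec:4} is a form of nodal profile control \cite{GHS}.

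\subsection{Terminology of solutions and duality}\label{sec:term}
Put $X=L^2(0,1)^n$. Solutions are understood along characteristics. The bi-Lipschitz change of variable $\xi=\theta_j(x)$ gives the $j$-th uncoupled equation unit speed, and $M$ is a bounded perturbation. Hence the usual theory \cite{Ru,HO1} applies under Condition~\ref{CA}. The forward problem is well posed in $C([0,T];X)$, with $L^2$ traces at both ends. The same holds backward in time, with inflow and outflow exchanged.

For a bounded measurable matrix $B(x)$, consider the adjoint system
\begin{equation}\label{eq:adj}
\p_tz-\Lambda\p_xz=Bz,\qquad z_+(t,1)=0,\qquad z_-(t,0)=Q^*z_+(t,0).
\end{equation}
Let $S_B(t)$ be its semigroup. The generator is $A_B=\Lambda\p_x+B$, and its domain $\mathcal D\subset H^1(0,1)^n$ does not depend on $B$. The \emph{observation} of the solution with initial value $z^0$ is $O_Bz^0=z_-(\cdot,1)$. We say that $B$ is \emph{observable on $D\subset X$ in time $T$} if
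\[
\|z^0\|\le C\|O_Bz^0\|_{L^2(0,T)}\qquad(z^0\in D).
\]

The coupling dual to $M$ is $B_{jk}=\tau_j^{-1}\overline{M_{kj}}\tau_k$. For this $B$, and a solution of \eqref{eq:sys} with $y(0)=0$, integration by parts gives
\[
\sum_j\int_0^1y_j(T,x)\overline{z_j^0(x)}\,\tau_j\,dx=\int_0^Tu(t)\cdot\overline{O_Bz^0(T-t)}\,dt .
\]
Thus exact controllability is observability on $X$. More generally, let $D$ consist of all states supported in given components and a given subinterval. Then observability on $D$ means that this part of $y(T)$ can be prescribed arbitrarily.

\subsection{Plan of the paper}
Section~\ref{sec:2} states the results for arbitrary speeds, of which Theorem~\ref{thm:1} is a consequence. Section~\ref{sec:3} constructs the solutions and estimates the non-resonant part of the Neumann series. Section~\ref{sec:4} turns this estimate into observability inequalities and completes the proofs.

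\section{Generalization}\label{sec:2}

\subsection{Setting and reduction to the resonant coupling}
From now on only Condition~\ref{CA} is assumed. Define the \emph{plateau set} $P_{jk}$ as the set of $x\in(0,1)$ such that the level set $\{\varphi_{jk}=\varphi_{jk}(x)\}$ has positive measure in every neighborhood of $x$. It has the following properties.
\begin{itemize}
\item $P_{jk}=P_{kj}$ and $P_{jj}=(0,1)$, while $P_{jk}=\emptyset$ for $j\in J_-$, $k\in J_+$.
\item $\varphi_{jk}$ takes at most countably many values on $P_{jk}$.
\item Each level set of $\varphi_{jk}$ meets the complement of $P_{jk}$ in a null set.
\end{itemize}
Condition~\ref{CB} says that $\varphi_{jk}=\varphi_{jk}(1)$ on $P_{jk}$. The \emph{resonant part} of $M$ is given by $M^{\res}_{jk}=\mathbf 1_{P_{jk}}M_{jk}$. It is block diagonal with respect to $J_-$ and $J_+$.

\begin{theorem}\label{thm:2}
Under Condition~\ref{CA}, one has $\Tex(Q,M)=\Tex(Q,M^{\res})$ for all $Q$ and $M$.
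\end{theorem}

Plateaus, on the other hand, do matter.

\begin{proposition}\label{prop:sharp}
Let $m=2$ and $p=1$. Then $\Tex(Q,M)$ is independent of $M$ for every $Q$ if and only if Condition~\ref{CB} holds.
\end{proposition}

\subsection{The optimal universal times}
A \emph{path} is a step function $\gamma:[0,1]\to\{1,\dots,n\}$ with finitely many jumps, all in $(0,1)$. Its travel time is $t(\gamma)=\int_0^1\tau_{\gamma(x)}(x)\,dx$. A path is \emph{resonant} if every jump between $j$ and $k$ occurs at a point of $P_{jk}$. Let $T_\pm^{\res}$ be the supremum of $t(\gamma)$ over resonant paths with values in $J_\pm$. Clearly
\[
\max_{j\in J_\pm}T_j\le T_\pm^{\res}\le T_\pm^* .
\]

\begin{theorem}\label{thm:3}
Under Condition~\ref{CA},
\begin{equation}\label{eq:supnull}
\sup_{Q,M}\Tnull(Q,M)=T_-^{\res}+T_+^* .
\end{equation}
If $m\ge p$, then also
\begin{equation}\label{eq:supex}
\sup_{\rank Q=p,\ M}\Tex(Q,M)=T_-^{\res}+T_+^{\res}.
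\end{equation}
\end{theorem}

\begin{remark}
When Condition~\ref{CB} fails, we give no closed formula for $\Tex(Q,M^{\res})$ for an individual $M$. We do not compute $\Tnull$ for each $M$ when $\rank Q<p$, and we make no claim about controllability at the minimal time itself.
\end{remark}

\section{Exact solutions and their transfer matrix}\label{sec:3}

\subsection{Construction of the solutions}
Write $y_j(t,x)=Y_j(t-\theta_j(x),x)$. The differential equation in \eqref{eq:sys} becomes
\begin{equation}\label{eq:int}
\p_xY_j(c,x)=\sum_k\frac{M_{jk}(x)}{\lambda_j(x)}\,Y_k\bigl(c+\varphi_{jk}(x),x\bigr).
\end{equation}
This is an ordinary differential equation in $L^2(\R_c)^n$ with bounded coefficients. Its Neumann series gives $y(\cdot,1)=\Phi*y(\cdot,0)$, where the \emph{transfer matrix} $\Phi$ is the matrix of measures
\begin{equation}\label{eq:Phi}
\Phi=\sum_{r\ge0}\ \sum_{j_0,\dots,j_r}\ \int_{0<x_1<\dots<x_r<1}\
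\prod_{l=1}^r\frac{M_{j_lj_{l-1}}(x_l)}{\lambda_{j_l}(x_l)}\ e_{j_r}e_{j_0}^{\mathsf T}\,\delta_{d(\gamma)}\,dx_1\cdots dx_r .
\end{equation}
Here $\gamma=j_l$ on $(x_l,x_{l+1})$, with $x_0=0$ and $x_{r+1}=1$, and $d(\gamma)=\int_0^1dx/\lambda_{\gamma(x)}(x)$. The $r$-th term has total variation at most $C^r/r!$.

The same series solves the equation between any two values of $x$, in either direction. Since $-T_-^*\le d(\gamma)\le T_+^*$, we obtain the \emph{sidewise estimate}
\begin{equation}\label{eq:side}
\sup_x\|y(\cdot,x)\|_{L^2(a,b)}\le C\|y(\cdot,0)\|_{L^2(a-T_+^*,\,b+T_-^*)} .
\end{equation}
It requires $y$ to be a solution only on the time interval on the right. There are analogous estimates from $x=1$, and for \eqref{eq:adj}.

If $M$ is block diagonal, then so is $\Phi=\diag(\Phi_-,\Phi_+)$. For $M=M^{\res}$, only resonant paths contribute, so that
\begin{equation}\label{eq:supp}
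\supp\Phi_-\subset[-T_-^{\res},0],\qquad
\supp\Phi_-^{-1}\subset[0,T_-^{\res}],\qquad
\supp\Phi_+\subset[0,T_+^{\res}].
\end{equation}

\begin{lemma}\label{lem:large}
If $\rank Q=p$, every $B$ is observable on $X$ in some finite time. If $\rank Q<p$, no $B$ is observable on $X$ in any time.
\end{lemma}

\begin{proof}
A solution of \eqref{eq:adj} has Cauchy data $(O_Bz^0,0)$ at $x=1$. By the sidewise estimate, for large $T_1$ there is $t_1\in(0,T_1)$ with $\|z(t_1)\|\le C\|O_Bz^0\|_{L^2(0,T_1)}$. If $Q^*$ is injective, then $z_+(t,0)$ is a fixed linear function of $z_-(t,0)$. So $z$ solves a well-posed backward problem with inflow $O_Bz^0$, and this bounds $\|z^0\|$.

Otherwise take $0\ne v\in\ker Q^*$ and $0\neq g\in L^2(0,\delta)$. Put $z^0_-=0$ and $z_j^0=v_j\,g\circ\theta_j$ for $j\in J_+$. For $B=0$ the solution has zero observation and vanishes for $t\ge\delta$. For any $B$, Duhamel's formula gives $\|z(\delta)\|+\|O_Bz^0\|_{L^2(0,\delta)}\le C\delta\|z^0\|$. Hence $\|O_Bz^0\|_{L^2(0,T)}\le C_T\delta\|z^0\|$, and $\delta$ is arbitrarily small.
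\end{proof}

For compactly supported $w\in L^2(\R)^m$, let $y^w$ be the solution with Cauchy data $(w,Qw)$ at $x=0$. These are exactly the trajectories of \eqref{eq:sys} with compact support in $t\in\R$. Write $y^w_\pm(\cdot,1)=G_\pm*w$. For block diagonal $M$ we have $G_-=\Phi_-$ and $G_+=\Phi_+Q$. Consider the following property.

\medskip
\noindent$(\star_T)$\quad For every compactly supported $w^0$ there is a compactly supported $w$ such that
\[
G_-*(w-w^0)=0\ \text{ for }t<0,\qquad w=0\ \text{ and }\ G_+*w=0\ \text{ for }t>T .
\]

\begin{lemma}\label{lem:star}
Null controllability in time $T$ implies $(\star_T)$. If $\rank Q=p$, then $(\star_T)$ implies exact controllability in time $T$. In particular $\Tex=\Tnull$ in this case.
\end{lemma}

\begin{proof}
By forward uniqueness, the first equation in $(\star_T)$ means that $y^w=y^{w^0}$ for $t\le0$. By backward uniqueness, the other two mean that $y^w=0$ for $t\ge T$. So $(\star_T)$ says that every state of the form $y^{w^0}(0)$ can be steered to $0$ in time $T$.

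Let $\rank Q=p$. By Lemma~\ref{lem:large}, every state can be reached from rest and brought back to rest, so every state has this form. Hence $(\star_T)$ gives null controllability. Any target $y^1$ is reached in time $T$ from some state $y^2$. Adding a trajectory from $y^0-y^2$ to $0$ steers $y^0$ to $y^1$.
\end{proof}

\begin{lemma}\label{lem:delay}
Let $\rank Q=p$. Suppose that
\[
\Phi=\Gamma\diag\bigl(\delta_{-T_1'},\dots,\delta_{-T_m'},\delta_{T_{m+1}'},\dots,\delta_{T_n'}\bigr),
\]
where $T_j'>0$ and $\Gamma$ is a constant invertible block diagonal matrix. Then $\Tex$ is given by \eqref{eq:T0} with $T_j'$ in place of $T_j$.
\end{lemma}

\begin{proof}
Property $(\star_T)$ does not depend on $\Gamma$. We may therefore assume that $M=0$ and that the transit times are $T_j=T_j'$. Start from rest and put $w=y_-(\cdot,0)$. Then $w_k$ vanishes for $t<T_k$ and is free for $t>T_k$.

The state $y_k(T)$, $k\in J_-$, records $w_k$ on $(T,T+T_k)$. The state $y_j(T)$, $j\in J_+$, records $(Qw)_j(T-s)$ for $0<s<T_j$. Exact controllability therefore holds if and only if $T\ge\max_kT_k$ and, for almost every $s>0$, the matrix $(Q_{lk})_{T_l>s,\ T_k<T-s}$ has independent rows. The most restrictive values of $s$ lie just below the numbers $T_j$, $j\in J_+$. There the condition reads $T-T_j\ge\sigma_j$.
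\end{proof}

\begin{lemma}\label{lem:route}
Let $\gamma$ be a resonant path with values in $J_\pm$. The corresponding diagonal block of a block diagonal $M$ can be chosen so that $\Phi_\pm$ is a signed permutation matrix times $\diag(\delta_{\pm T_j'})$, with all $T_j'>0$ and $T'_{\gamma(0)}=t(\gamma)$.
\end{lemma}

\begin{proof}
Choose disjoint intervals around the jumps $x_l$ of $\gamma$. Suppose that the jump at $x_l$ is between $j$ and $k$. Let $E_l$ be the part of its interval where $\varphi_{jk}=\varphi_{jk}(x_l)$, so that $|E_l|>0$. On this interval set
\[
\frac{M_{jk}}{\lambda_j}=-\frac{M_{kj}}{\lambda_k}=\frac{\pi}{2|E_l|}\mathbf 1_{E_l},
\]
and let all other entries of the block vanish. The shift in \eqref{eq:int} is constant on $E_l$. So the pair $\bigl(Y_j(c),Y_k(c+\varphi_{jk}(x_l))\bigr)$ is rotated by exactly $\pi/2$. Up to a sign, the effect on $\Phi_\pm$ is that of exchanging $y_j$ and $y_k$ at the point $x_l$. Composing these exchanges proves the lemma.
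\end{proof}

\subsection{Estimate of the non-resonant part}
We say that $B$ and $B'$ \emph{agree on the plateaus} if $B_{jk}=B'_{jk}$ a.e.\ on $P_{jk}$ for all $j,k$. The couplings dual to $M$ and $M^{\res}$ have this property. The next proposition replaces the oscillatory integral estimate of \cite{Hi}. It is a form of Wiener's lemma on measures without atoms.

\begin{proposition}\label{prop:diffuse}
Let $B$ and $B'$ agree on the plateaus, and let $K=O_B-O_{B'}:X\to L^2(0,T)^m$. Let $\beta(\delta)$ be the supremum of $\|Kz^0\|$ over unit vectors $z^0$ supported in an interval of length $\delta$. Then $\beta(\delta)\to0$ as $\delta\to0$.
\end{proposition}

\begin{proof}
Let $z^{(0)}$ be the solution of \eqref{eq:adj} with $B=0$ and initial value $z^0$. Let $\mathcal K$ map a source term to the uncoupled solution with zero initial value. On $[0,T]$ the solution for $B$ is
\[
z=\sum_{r\ge0}(\mathcal KB)^rz^{(0)},
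\]
and the observation of the $r$-th term has norm at most $C^{r+1}\|z^0\|/r!$. It is therefore enough to treat one value of $r\geq 1$. By telescoping, it is enough to treat one product
\begin{equation}\label{eq:product}
(\mathcal KB)^a\,\mathcal K(B-B')\,(\mathcal KB')^b\,z^{(0)} .
\end{equation}

The characteristics of \eqref{eq:adj} are the curves $t+\theta_j(x)=c$. Reflection at $x=0$ preserves $c$, and there is no reflection at $x=1$. Say that a function $g\ge0$ on $\R$ \emph{dominates} $z$ if
\[
|z_j(t,x)|\le g\bigl(t+\theta_j(x)\bigr)\qquad\text{for all }j\text{ and }0\le t\le T .
\]
Then $z^{(0)}$ is dominated by $C\sum_jg_j$, where $g_j=|z_j^0|\circ\theta_j^{-1}$ is extended by zero. Suppose that $g$ dominates $z$. Integration along characteristics shows that $\mathcal KBz$ is dominated by
\[
C\sum_{j,k}\int_0^1|B_{jk}(x)|\,g\bigl(c-\varphi_{jk}(x)\bigr)dx=C\,(\nu_B*g)(c),
\qquad \nu_B:=\sum_{j,k}(\varphi_{jk})_*\bigl(|B_{jk}|\,dx\bigr).
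\]
Hence \eqref{eq:product} is dominated by $C\sum_j\nu*g_j$, where $\nu=\nu_B^{*a}*\nu_{B-B'}*\nu_{B'}^{*b}$.

The measure $\nu_{B-B'}$ has no atoms, because $B_{jk}-B'_{jk}$ vanishes on $P_{jk}$. So $\nu$ is a finite, compactly supported measure without atoms. Each $g_j$ is supported in an interval of length $C\delta$, and $\|g_j\|_{L^2}\le C$. The Cauchy--Schwarz inequality gives
\[
\|\nu*g_j\|_{L^2}^2\le\nu(\R)\,\|g_j\|_{L^2}^2\sup_{|I|\le C\delta}\nu(I),
\]
where $I$ ranges over intervals. The right side tends to zero with $\delta$. Setting $x=1$ in the domination inequality bounds the observation of \eqref{eq:product}.
\end{proof}

\section{Completion of the proof}\label{sec:4}

We treat two situations at once. Each comes with a class of admissible couplings and a decreasing family of closed subspaces $D_s$, $s\ge0$.

\medskip
\noindent(E)\quad Here $\rank Q=p$, every bounded $B$ is admissible, and $D_s=X$.

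\medskip
\noindent(N)\quad Here $Q$ is arbitrary. Fix $L>0$ and enlarge \eqref{eq:sys} by $m$ components $\tilde y$ of speed $1/L$, with $\tilde y(t,0)=y_-(t,0)$. The enlarged system is again of the form \eqref{eq:sys}. A coupling is admissible if its new rows and columns vanish. For $s<L$, the space $D_s$ consists of the states supported in the new components and in $x\ge s/L$.

\medskip
In both situations $D_0\cap\mathcal D$ is dense in $D_0$, and each $D_s$ is invariant under multiplication by $U_\omega=\diag(e^{i\omega\theta_j})$. Moreover, for every admissible $B$:
\begin{enumerate}
\item[(a)] $S_B(t)D_{s+\e}\subset D_s$ for $0\le t\le\e$;
\item[(b)] $B$ is observable on $D_0$ in some finite time.
\end{enumerate}
Property (a) is clear, and (b) in situation (E) is Lemma~\ref{lem:large}. In situation (N), the old components of $z$ start from zero, so they extend by zero to $t<0$. The sidewise estimate from $x=1$ bounds their traces at $x=0$ in terms of the observation. Then (b) follows from
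\[
\tilde z^0(t/L)=z_-(t,0)-Q^*z_+(t,0)\qquad(0<t<L).
\]

The two propositions below contain the main step. In both, $\e>0$ is arbitrary, with $2\e<L$ in situation (N).

\begin{proposition}\label{prop:UC}
Let $B$ and $B'$ be admissible and agree on the plateaus. Suppose that $B'$ is observable on $D_0$ in time $T$. If $z^0\in D_\e$ and $O_Bz^0=0$ on $(0,T+\e)$, then $z^0=0$.
\end{proposition}

\begin{proposition}\label{prop:obs}
Under the same assumptions on $B$ and $B'$, the coupling $B$ is observable on $D_{2\e}$ in time $T+2\e$.
\end{proposition}

\subsection{Unique continuation}
One unobserved solution will produce $N/4$ independent unobserved solutions of frequency $\mathcal O(N)$. Proposition~\ref{prop:diffuse} leaves room for only $o(N)$ of them. We write $\hat\phi(\omega)=\int\phi(t)e^{-i\omega t}dt$.

\begin{lemma}\label{lem:many}
Let $0\le F\in L^2(\R)$ satisfy $\int|\log F(\omega)|(1+\omega^2)^{-1}d\omega<\infty$. For every large integer $N$ there is a subspace $W_N\subset H_0^1(0,\e)$ with $\dim W_N\ge N/4$ and
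\[
\|\omega F\hat\phi\|_{L^2}\le\frac{36N}{\e}\,\|F\hat\phi\|_{L^2}\qquad(\phi\in W_N).
\]
\end{lemma}

\begin{proof}
Put $a=\e/2$ and $\ell=2N/a$. Let $b$ be the $N$-fold convolution of the uniform probability density on $[0,a/N]$, the usual Ehrenpreis cut-off. Then $|\hat b(\omega)|=|(\ell/\omega)\sin(\omega/\ell)|^N$, so that
\begin{equation}\label{eq:b}
|\hat b(\omega)|\ge2^{-N}\quad(|\omega|\le\ell),\qquad
|\omega\hat b(\omega)|\le8^{1-N}\ell\quad(|\omega|\ge8\ell).
\end{equation}
The hypothesis gives $\int_{-\ell}^\ell|\log F|=o(\ell^2)$. Hence the set $E=\{|\omega|\le\ell;\ F(\omega)<2^{-N}\}$ has measure $o(N)$.

Let $V\subset L^2(0,a)$ be spanned by the orthonormal functions $\psi_k=a^{-1/2}e^{2\pi ikt/a}$ with $|k|\le N/(2\pi)$. Their frequencies lie in $[-\ell/2,\ell/2]$, so $\int_{|\omega|>\ell}|\hat\psi_k|^2=\mathcal O(1/N)$ uniformly in $k$. Bessel's inequality gives $\sum_k|\hat\psi_k(\omega)|^2\le a$. On $V$, consider the quadratic form
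\[
\mathfrak q(\psi)=\frac1{2\pi}\int_{[-\ell,\ell]\setminus E}|\hat\psi|^2\,d\omega\le\|\psi\|^2 .
\]
Its trace is $\dim V-o(N)$, and $\dim V\sim N/\pi$. So $\mathfrak q(\psi)\ge\|\psi\|^2/2$ on a subspace $V'$ of dimension at least $N/4$.

Put $W_N=b*V'$. For $\phi=b*\psi$ with $\psi\in V'$, \eqref{eq:b} and $\|\hat\psi\|_\infty\le\sqrt a\,\|\psi\|$ give
\[
\|F\hat\phi\|_{L^2}\ge4^{-N}\|\psi\|,\qquad
\|\omega F\hat\phi\|_{L^2(|\omega|\ge8\ell)}\le8^{1-N}\ell\sqrt a\,\|F\|_{L^2}\|\psi\| .
\]
Thus $\dim W_N=\dim V'$, and $\|\omega F\hat\phi\|_{L^2}\le9\ell\,\|F\hat\phi\|_{L^2}$ for large $N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:UC}]
Suppose that $z^0\ne0$. Put $\eta=O_Bz^0$, extended by zero to $t<0$. By (b), $\eta\ne0$. Choose $\sigma$ so large that $z\mapsto e^{-\sigma t}O_Bz$ is bounded from $X$ to $L^2(0,\infty)^m$. By (b) again,
\begin{equation}\label{eq:equiv}
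\|z\|\asymp\|e^{-\sigma t}O_Bz\|_{L^2(0,\infty)}\qquad(z\in D_0).
\end{equation}
For $\phi\in L^2(0,\e)$, define
\[
z[\phi]=\int_0^\e\phi(s)e^{-\sigma s}S_B(s)z^0\,ds .
\]
This belongs to $D_0$ by (a). For $t>0$ we have
\[
e^{-\sigma t}O_Bz[\phi](t)=\int_0^\e\phi(s)\,e^{-\sigma(t+s)}\eta(t+s)\,ds .
\]
The right side vanishes for all $t<T$, including negative $t$. By \eqref{eq:equiv} and Plancherel's theorem,
\[
\|z[\phi]\|\asymp\|F\hat\phi\|_{L^2},\qquad F(\omega):=\bigl|\widehat{e^{-\sigma t}\eta}(-\omega)\bigr| .
\]
The Fourier transform of a non-zero $L^2$ function supported in a half-line has logarithm integrable against $(1+\omega^2)^{-1}$ \cite[Theorem XII]{PW}. So Lemma~\ref{lem:many} applies to $F$, and $\phi\mapsto z[\phi]$ is injective.

For $\phi\in H_0^1(0,\e)$ we have $z[\phi]\in\mathcal D$ and $(A_B-\sigma)z[\phi]=-z[\phi']$. Hence the space $Z_N=\{z[\phi];\,\phi\in W_N\}$ has dimension at least $N/4$, and
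\[
\|\p_xz\|\le C_1N\|z\|\qquad(z\in Z_N).
\]
Moreover $O_Bz=0$ on $(0,T)$ for $z\in Z_N$. The observability of $B'$ then gives $\|z\|\le C_2\|Kz\|$ on $Z_N$, with $K$ as in Proposition~\ref{prop:diffuse}. The constants $C_1$ and $C_2$ do not depend on $N$.

Divide $(0,1)$ into $R=\lceil2C_1C_2\|K\|N\rceil$ equal cells. Let $\Pi$ be the orthogonal projection onto the functions that are constant on each cell. Poincar\'e's inequality gives $\|z-\Pi z\|\le R^{-1}\|\p_xz\|$. Therefore
\[
\|z\|\le2C_2\|K\Pi z\|\qquad(z\in Z_N).
\]
Sum the square of this inequality over an orthonormal basis of $Z_N$. The range of $\Pi$ has an orthonormal basis of $\mathcal O(R)$ functions, each supported in one cell. We obtain
\[
\frac N4\le4C_2^2\,\|K\Pi\|_{\mathrm{HS}}^2\le CR\,\beta(1/R)^2=o(N),
\]
which is a contradiction.
\end{proof}

\subsection{The observability inequality}
We use two elementary facts. First, put $B^\omega=U_\omega^{-1}BU_\omega$. Since $\theta_j(0)=0$, the map $U_\omega$ preserves $\mathcal D$, and
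\begin{equation}\label{eq:gauge}
U_\omega^{-1}(A_B-i\omega)U_\omega=A_{B^\omega},\qquad |O_BU_\omega z|=|O_{B^\omega}z|\ \text{ pointwise}.
\end{equation}

Second, let $B_q\to B$ weakly-$*$ in $L^\infty$. Let $z_q\in\mathcal D$ be bounded in $H^1$ and converge to $z$ in $X$. Then
\begin{equation}\label{eq:conv}
O_{B_q}z_q\to O_Bz\quad\text{in }L^2(0,T')\text{ for every }T'>0.
\end{equation}
Indeed, $A_{B_q}z_q$ is bounded in $X$, so the solutions are bounded in $H^1((0,T')\times(0,1))$. Along subsequences they converge strongly in $L^2$, together with their boundary traces. Every limit solves \eqref{eq:adj} with coupling $B$ and initial value $z$, and this solution is unique.

\begin{proof}[Proof of Proposition~\ref{prop:obs}]
Suppose the contrary. Then there are unit vectors $z_q\in D_{2\e}$ and positive numbers $\delta_q\to0$ with $\|O_Bz_q\|^2_{L^2(0,T+2\e)}\le\delta_q$. By (b),
\[
1\le C\bigl(\|O_Bz_q\|_{L^2(0,s)}+\|S_B(s)z_q\|\bigr)\qquad(0\le s\le\e).
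\]
So $\|S_B(s)z_q\|\ge c>0$ on $[0,\e]$ for large $q$.

We first localize in frequency. Fix $0\ne\chi\in C_c^\infty(0,\e)$ and put
\[
z_{q,\omega}=\int\chi(s)e^{-i\omega s}S_B(s)z_q\,ds\in D_\e\cap\mathcal D .
\]
Applying $A_B-i\omega$ replaces $\chi$ by $-\chi'$. Plancherel's theorem in $s$ gives
\[
\int\|z_{q,\omega}\|^2d\omega\ge c',\qquad
\int\Bigl(\|(A_B-i\omega)z_{q,\omega}\|^2+\delta_q^{-1}\|O_Bz_{q,\omega}\|_{L^2(0,T+\e)}^2\Bigr)d\omega\le C ,
\]
with $c'>0$. So for some $\omega_q$, the second integrand is strictly less than $2C/c'$ times the first. Put
\[
\zeta_q=U_{\omega_q}^{-1}z_{q,\omega_q}/\|z_{q,\omega_q}\| .
\]
By \eqref{eq:gauge}, the unit vectors $\zeta_q\in D_\e\cap\mathcal D$ are bounded in $H^1$, and $O_{B^{\omega_q}}\zeta_q\to0$ in $L^2(0,T+\e)$.

Pass to a subsequence such that $\zeta_q\to\zeta$ in $X$, and such that $B^{\omega_q}\to B_\infty$ and $(B')^{\omega_q}\to B'_\infty$ weakly-$*$. The limits are admissible and agree on the plateaus. By \eqref{eq:conv}, the unit vector $\zeta\in D_\e$ satisfies $O_{B_\infty}\zeta=0$ on $(0,T+\e)$.

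By \eqref{eq:gauge}, all the couplings $(B')^\omega$ are observable on $D_0$ in time $T$ with the same constant. By \eqref{eq:conv} and the density of $D_0\cap\mathcal D$, so is $B'_\infty$. This contradicts Proposition~\ref{prop:UC} for the pair $B_\infty$, $B'_\infty$.
\end{proof}

\subsection{Proofs of the theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
If $\rank Q<p$, both times are infinite by Lemma~\ref{lem:large}. Otherwise apply Proposition~\ref{prop:obs} in situation (E) to the couplings dual to $M$ and $M^{\res}$, in both orders, and let $\e\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
\emph{Upper bound in \eqref{eq:supnull}.} Take $L>T_-^*+T_+^*+2\e$ and $T=T_-^{\res}+L$. First consider the coupling $M^{\res}$, and let $w$ be supported in $[T_-^{\res},T]$. By \eqref{eq:supp}, the control $\Phi_-*w$ of $y^w$ vanishes for $t<0$, so $y^w(0)=0$. In situation (N) we have $\tilde y(T,x)=w(T-Lx)$, which is therefore arbitrary. So the coupling dual to $M^{\res}$ is observable on $D_0$ in time $T$.

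By Proposition~\ref{prop:obs}, the coupling dual to $M$ is observable on $D_{2\e}$ in time $T+2\e$. This means that, for the coupling $M$, the trace $y_-(\cdot,0)$ can be prescribed on $(T_-^{\res}+2\e,\,T)$. By linearity we can make it vanish there, whatever the initial state. Then $y_+(\cdot,0)$ vanishes there as well. By \eqref{eq:side}, $y(t)=0$ on the non-empty interval
\[
T_-^{\res}+2\e+T_+^*<t<T-T_-^* .
\]
Letting $\e\to0$ gives $\Tnull\le T_-^{\res}+T_+^*$.

\emph{Lower bound in \eqref{eq:supnull}.} Let $\gamma$ be a resonant path in $J_-$, and put $k=\gamma(0)$. Take $M$ block diagonal, with the negative block given by Lemma~\ref{lem:route} and with all entries of the positive block equal to $1$. Let $Q=(1,\dots,1)^{\mathsf T}e_k^{\mathsf T}$.

All terms of $\Phi_+$ in \eqref{eq:Phi} are non-negative. So the support of each entry contains the travel times of all paths in $J_+$ with the corresponding end values. Step functions approximate in measure a measurable choice of the index maximizing $\tau_j(x)$, and their end values can be prescribed. Hence the support of each entry of $\Phi_+$ has maximum $T_+^*$.

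Suppose that the system is null controllable in time $T$. Apply $(\star_T)$ to $w^0=\mathbf 1_{(0,t(\gamma))}e_k$. By the form of $\Phi_-$, we have $w_k=w_k^0$ for $t<t(\gamma)$. Thus $\max\supp w_k\ge t(\gamma)$. Each component of $G_+*w$ is the convolution of $w_k$ with a row sum of $\Phi_+$. Titchmarsh's theorem \cite[Theorem 4.3.3]{Ho} states that
\[
\max\supp(f*g)=\max\supp f+\max\supp g
\]
for non-zero compactly supported distributions on $\R$. It gives $T\ge t(\gamma)+T_+^*$. Taking the supremum over $\gamma$ proves \eqref{eq:supnull}.

\emph{Proof of \eqref{eq:supex}.} For the upper bound we may take $M=M^{\res}$, by Theorem~\ref{thm:2}. Given $w^0$, put
\[
w=\Phi_-^{-1}*\bigl(\mathbf 1_{t<0}\,(\Phi_-*w^0)\bigr).
\]
By \eqref{eq:supp}, this verifies $(\star_T)$ for $T=T_-^{\res}+T_+^{\res}$, and Lemma~\ref{lem:star} applies.

For the lower bound, take resonant paths $\gamma_\pm$ in $J_\pm$ and apply Lemma~\ref{lem:route} to both blocks. Choose $Q$ of rank $p$ whose row of index $\gamma_+(0)$ is $e_{\gamma_-(0)}^{\mathsf T}$. Lemma~\ref{lem:delay} gives $\Tex\ge t(\gamma_+)+t(\gamma_-)$.
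\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
For (i), Lemmas~\ref{lem:large} and \ref{lem:star} and Theorem~\ref{thm:2} reduce the problem to computing $\Tex(Q,M^{\res})$ when $\rank Q=p$. Put $\widetilde Y_j(c,x)=Y_j(c-\theta_j(1),x)$. In terms of $\widetilde Y$, the shift in \eqref{eq:int} becomes $\varphi_{jk}(x)-\varphi_{jk}(1)$. By Condition~\ref{CB}, this vanishes on $P_{jk}$. So $\p_x\widetilde Y=\Lambda^{-1}M^{\res}\widetilde Y$, with no shift in $c$.

Let $\Gamma$ be the fundamental matrix of this equation from $0$ to $1$. It is invertible and block diagonal, and $\Phi=\Gamma\diag(\delta_{\theta_j(1)})$. Lemma~\ref{lem:delay} gives $\Tex=T_0(Q)$.

For (ii), Condition~\ref{CB} shows that removing the last jump of a resonant path does not change its travel time. Hence $t(\gamma)=T_{\gamma(0)}$ and $T_-^{\res}=\max_{k\in J_-}T_k$. Now \eqref{eq:universal} follows from \eqref{eq:supnull}. The supremum is attained by the example in its proof, with a constant path $\gamma$.
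\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Sufficiency is contained in Theorem~\ref{thm:1}. If Condition~\ref{CB} fails, there is $x_1\in P_{12}$ with $c:=\int_{x_1}^1(\tau_1-\tau_2)\,dx\ne0$. Apply Lemma~\ref{lem:route} to a path with one jump at $x_1$. This replaces $(T_1,T_2)$ in \eqref{eq:T0} by $(T_1-c,T_2+c)$.

For $Q=(1,0)$ and $Q=(0,1)$, formula \eqref{eq:T0} gives $\max\{T_1+T_3,T_2\}$ and $\max\{T_2+T_3,T_1\}$. The larger of these is $T_3+\max\{T_1,T_2\}$, and it is the first one exactly when $T_1\ge T_2$. Since $T_1+T_2$ is unchanged, the two values determine $(T_1,T_2)$. So at least one of them changes.
\end{proof}

\end{document}
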